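\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{The Failure of Borel-Weil for Three Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

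{\small\noindent
Let $\FF_{\bu}$ be the closure of the $GL(N)$-orbit of an $r$-tuple of
coordinate flags. Magyar used these varieties to construct generalized
Schur modules. He conjectured that they are compatibly Frobenius split,
and that they are defined by rank inequalities. Both statements hold for
$r\le2$. We show that for each $r\ge3$, both fail for all but an
exponentially small fraction of the tuples.

The reason is that three coordinate flags can encode any triple
intersection of Schubert varieties in a Grassmannian. In particular,
every positive Littlewood-Richardson coefficient is the number of
branches of some $\FF_{u_1,u_2,u_3}$ at a point. Normalizing restores
neither Frobenius splitting nor rational singularities. The Borel-Weil
theorem and Kempf vanishing fail already for two flags and a single
subspace.

The same permutations serve in every characteristic.
}
\\[1em]
{\large\bf Introduction}
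\\[1em]
An extremal weight vector generates an irreducible representation of
$G=GL(N,\mathbb{C})$, and the Borel-Weil theorem identifies its dual with
the sections of a line bundle on the flag variety. A tensor product of two
extremal vectors generates a module with a similar description. Here the
variety is the closure of the orbit of a pair of flags. It is normal, has
rational singularities, and is compatibly Frobenius split in positive
characteristic~\cite{MR},~\cite{Ku}. Kumar's proof of the
Parthasarathy-Ranga Rao-Varadarajan conjecture rests on this picture.

Magyar~\cite{M} proposed a theory with any number of factors. To a diagram
$D$ he attached a configuration variety $\FF_D$, and for northwest
diagrams he proved that the sections of a line bundle on $\FF_D$ form the
dual of the Schur module of $D$. The proof uses a Frobenius splitting due
to van der Kallen, which is available when the flags lie along a chain in
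the weak order. The theory was extended to strongly separated
diagrams~\cite{M2} and to diagrams with three rows~\cite{KM}.
(See~\cite{LZZ} for recent work on the characters of general diagrams.)
Two conjectures in~\cite{M} predict that the geometry is equally good in
general: $\FF_D$ should be defined by the evident rank inequalities, and
the orbit closure of any tuple of coordinate flags should be compatibly
split.

In this paper we find the exact number of flags for which these
conjectures hold. It is two. Given three Schubert conditions on
$\Gr(k,m)$, we write down three permutations of $3m$ letters whose
configuration variety $\FF$ retracts, on an open set, onto the variety of
triples of flags for which the Schubert problem has a solution. If the
problem has expected dimension zero, then at a suitable point
$$
\#\{\mbox{branches of }\FF\}\;=\;\int_{\Gr(k,m)}\sigma_\lambda\,\sigma_\mu\,\sigma_\nu .
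$$
This gives a non-normal example for $GL(18)$.

We then apply the construction to matrices of corank three with variable
diagonal entries, obtaining two examples for $GL(60)$. In characteristic
zero, the normalization of the first has non-rational singularities. In
characteristic $p$, the second is not even locally Frobenius split, and
its normalization is not split. The second also yields diagrams for which
the Borel-Weil theorem, the vanishing of higher cohomology, and the rank
conjecture fail, although all three hold after one column is deleted.

These examples are typical. For each $r\ge3$, almost every $r$-tuple of
permutations gives a variety with exponentially many branches at some
point, and violates both conjectures. We do not determine the smallest $N$
for which a counterexample exists, and we offer no substitute character
formula.

Non-normal orbit closures of quiver representations were found by
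Zwara~\cite{Z} and Chindris~\cite{C}. Our problem is more restrictive,
since the three flags must be adapted to a common basis, and we know of no
earlier counterexample of this kind. Divisors defined by overdetermined
Schubert problems appear in Belkale's work~\cite{B2}. Our passage from one
example to almost all is modeled on the pattern map of Billey and
Braden~\cite{BB}.

The main statements are Theorems \ref{branches}, \ref{BW}
and~\ref{almost all}. A reader concerned only with Schur modules may skip
Sections \ref{retracts}, \ref{branch section}, \ref{normalization}
and~\ref{typical}.

\vspace{1em}
\noindent{\small
{\bf Contents.}
{\bf 1 Configuration varieties}
1.1 Definitions and conjectures \
1.2 Local retracts \
{\bf 2 Schubert problems inside three flags}
2.1 Disjoint inversion sets \
2.2 The permutations of a Schubert problem \
2.3 Branches \
{\bf 3 A determinantal example}
3.1 A Schubert curve \
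3.2 Line bundles and equations \
3.3 Singularities and normalization \
{\bf 4 Typical configuration varieties}
4.1 Patterns \
4.2 Almost all tuples \
References}

\section{Configuration varieties}

We work over an algebraically closed field $\kk$. Subvarieties are
reduced, and $[j]=\{1,\ldots,j\}$.

\subsection{Definitions and conjectures}

Let $G=GL(N,\kk)$, let $B$ be the upper triangular subgroup, and let $\Fl$
be the variety of complete flags $E=(E_j)$ in $\kk^N$. For $C\subset[N]$,
write $\kk^C$ for the coordinate subspace. We regard a permutation $u$ as
the word $u(1)\cdots u(N)$, and write $u[j]$ for the set of its first $j$
letters. The coordinate flag $E(u)$ consists of the spaces $\kk^{u[j]}$.
The {\em big cell} is the orbit of $E(\id)$ under the lower triangular
group.

A {\em diagram} $D$ is a list of columns $C\subset[N]$, with repetition
allowed. Let $\Gr(D)=\prod_{C\in D}\Gr(|C|,N)$, with its Pl\"ucker line
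bundle $\LL_D$. The {\em configuration variety} is
$$
\FF_D=\overline{G\cdot(\kk^C)_{C\in D}}\ \subset\ \Gr(D).
$$
The {\em Weyl module} $W_D$ is the image of
$H^0(\Gr(D),\LL_D)\to H^0(\FF_D,\LL_D)$. In characteristic zero it is dual
to the Schur module of $D$ \cite[\S\S1.2, 2.1]{M}. The Borel-Weil theorem
for $D$ is the equality $W_D=H^0(\FF_D,\LL_D)$.

The {\em rank locus} $\RR_D\supset\FF_D$ is the set of $(V_C)\in\Gr(D)$
such that
$$
\dim\sum_{C\in D'}V_C\le\Big|\bigcup_{C\in D'}C\Big|,\qquad
\dim\bigcap_{C\in D'}V_C\ge\Big|\bigcap_{C\in D'}C\Big|
$$
for every nonempty sublist $D'$ of $D$.

A tuple of permutations $\bu=(u_1,\ldots,u_r)$ defines the diagram with
columns $u_a[j]$. We denote its varieties by $\FF_{\bu}\subset\RR_{\bu}$.
Both lie in $\Fl^r$, and
$$
\FF_{\bu}=\overline{G\cdot(E(u_1),\ldots,E(u_r))}.
$$
The conjectures of \cite[\S\S3.5, 4.2]{M} are:\\[.4em]
(I) $\FF_D=\RR_D$ for every $D$.\\
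(II) In characteristic $p$, the pairs $\FF_D\subset\Gr(D)$ and
$\FF_{\bu}\subset\Fl^r$ are compatibly Frobenius split.\\[.4em]
For a flag $V$, let
$$
X_u(V)=\{E\in\Fl\mid \dim(E_j\cap V_i)\ge|u[j]\cap[i]|\ \ \forall i,j\}.
$$
This is a Schubert variety of dimension $\ell(u)$. It is normal, with
rational singularities~\cite{BK}.

Multiplying all the $u_a$ on the left by one permutation does not change
$\FF_{\bu}$. So for $r=2$ we may take $\bu=(\id,u)$, and then
$\FF_{\bu}=\{(V,E)\mid E\in X_u(V)\}$. This gives (I) for two flags.
Statement (II) holds too, as do the Borel-Weil theorem and the vanishing
of higher cohomology, for any positive multiplicities of the columns
(\cite{MR}, \cite[\S4]{M}).

\subsection{Local retracts}\label{retracts}

Write $X^\nu$ for the normalization of an irreducible variety $X$. The
number of {\em branches} of $X$ at $x$ is the number of points of $X^\nu$
above $x$, or equivalently the number of minimal primes of
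$\widehat{\OO}_{X,x}$. In characteristic $p$, we call $X$ {\em $F$-pure}
if all its local rings are Frobenius split. A compatibly split subvariety
is split, and a split variety is $F$-pure.

We say $X'$ is a {\em local retract} of $X$ if there are an open set
$X^\circ\subset X$ and morphisms $s:X'\to X^\circ$, $\pi:X^\circ\to X'$
with $\pi s=\id$.

\begin{lem}\label{retract}
Let $X'$ be a local retract of the irreducible variety $X$.\\
(a) $X$ has at least as many branches at $s(x)$ as $X'$ has at $x$.\\
(b) If $X$ is split, or $F$-pure, or has rational singularities in
characteristic zero, then the same holds for $X'$.\\
(c) If $s(X')$ meets the normal locus of $X$, then $X'^\nu$ is a local
retract of $X^\nu$.
\end{lem}

\pf (a) The map $\pi^*$ on completed local rings has the left inverse
$s^*$, so it is injective. Under an injection of rings, each minimal prime
is the contraction of a minimal prime.\\
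(b) If $\sigma$ splits Frobenius on $X$, globally or at $s(x)$, then
$s^*\sigma\pi^*$ does so on $X'$. The last assertion is Boutot's theorem
that direct summands inherit rational singularities~\cite{Bo}.\\
(c) The map $\pi$ is dominant, so it lifts to the normalizations. By
hypothesis $s$ lifts as a rational map. This lift is regular, because
$X'^\nu$ is normal and $X^\nu\to X$ is finite. The composite is
generically the identity, hence is the identity. $\bullet$

\section{Schubert problems inside three flags}

\subsection{Disjoint inversion sets}

Let $\Inv(u)$ be the set of pairs of letters $x<y$ such that $y$ precedes
$x$ in the word $u$. For a triple $\bu$, set
$$
Z=\{(V,E^1,E^2,E^3)\in\Fl^4\mid E^a\in X_{u_a}(V),\ a=1,2,3\},
$$
and let $\phi:Z\to\Fl^3$ forget $V$. Projection to $V$ makes $Z$ a locally
trivial bundle whose fiber is a product of Schubert varieties. Thus $Z$ is
irreducible and normal, with rational singularities.

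\begin{prop}\label{tripod}
If the sets $\Inv(u_a)$ are pairwise disjoint, then $\phi$ maps $Z$
birationally onto $\FF_{\bu}$.
\end{prop}

\pf A matrix $g$ fixes $E(u)$ exactly when $g_{xy}=0$ whenever $y$
precedes $x$ in $u$. So the stabilizer $H$ of
$z=(E(\id),E(u_1),E(u_2),E(u_3))$ consists of the $g\in B$ which vanish on
$\bigcup_a\Inv(u_a)$. By disjointness, $H$ has codimension
$\sum_a\ell(u_a)$ in $B$. Hence $G\cdot z$ is dense in $Z$.

No pair of letters is inverted in all three words, so the stabilizer of
$\phi(z)$ is also $H$. Both stabilizers are defined by linear equations,
and so are reduced. Thus $\phi$ maps $G\cdot z$ isomorphically onto
$G\cdot\phi(z)$. $\bullet$

\subsection{The permutations of a Schubert problem}\label{construction}

Let $M$ be a vector space of dimension $m=k+l$. For a $k$-element set
$I\subset[m]$ and a flag $E\in\Fl(M)$, we have the Schubert variety
$$
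\Sigma_I(E)=\{S\in\Gr(k,M)\mid\dim(S\cap E_j)\ge|I\cap[j]|\ \ \forall j\}.
$$
Its open cell is the locus where equality holds throughout. A {\em
Schubert problem} is a triple $(I_1,I_2,I_3)$, with no restriction on
codimensions. For $\bE=(E^1,E^2,E^3)$, put
$$
\Sigma(\bE)=\bigcap_a\Sigma_{I_a}(E^a),\qquad
\Gamma=\{\bE\in\Fl(M)^3\mid\Sigma(\bE)\ne\emptyset\}.
$$

Take $N=3m$, and cut $[N]$ into six consecutive intervals
$$
A_2<A_1<A_3<A_3'<A_1'<A_2',\qquad|A_a|=k,\quad|A_a'|=l.
$$
Let $w_a$ be the word of length $m$ having the letters of $A_a$ in the
positions $I_a$ and those of $A'_a$ in the other positions, each in
increasing order. Writing an interval for its increasing word, define
$$
\begin{array}{ccccccc}
u_1&=&A_2&A_3&w_1&A_3'&A_2',\\
u_2&=&A_1&A_3&w_2&A_3'&A_1',\\
u_3&=&A_2&A_1&w_3&A_1'&A_2'.
\end{array}
$$
The inversions within $w_a$ lie in $A_a\times A_a'$. The remaining
inversions are
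$$
\begin{array}{ll}
(A_1\times A_3)\cup(A_3'\times A_1')&\mbox{for }u_1,\\
(A_2\times(A_1\cup A_3))\cup((A_3'\cup A_1')\times A_2')&\mbox{for }u_2,
\end{array}
$$
and there are none for $u_3$. So Proposition \ref{tripod} applies.

Identify $M$ with $\kk^{A_3\cup A_3'}$, and embed $\Fl(M)$ in $\Fl$ by
$$
s(E)_{2k+j}=\kk^{[2k]}\oplus E_j\quad(0\le j\le m),\qquad
s(E)_i=\kk^{[i]}\ \mbox{ for the other }i.
$$
The image is $P/B$, where $P\supset B$ is the parabolic subgroup whose
Levi factor is $GL(M)$ times a torus. Let $U$ be the unipotent radical of
$P$, and $U^-$ its opposite. We need two standard facts.

First, {\em the $U$-fixed points of $\Fl$ are the flags $s(E)$}. Indeed,
the fixed set is a union of $P$-orbits, and $U$ fixes a coordinate flag
$E(w)$ exactly when $w$ lies in the Weyl group of $GL(M)$. By Borel's
fixed point theorem, every nonempty closed $U$-stable set contains such a
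flag.

Second, $\Omega=U^-\cdot s(\Fl(M))\cong U^-\times\Fl(M)$ is open in $\Fl$.
Let $\pi:\Omega\to\Fl(M)$ be the projection. Let $\tau$ be a diagonal
one-parameter subgroup whose weights are constant on $M$ and otherwise
strictly increasing. Then $\tau$ fixes each $s(E)$, and
\begin{equation}\label{limit}
\lim_{t\to0}\tau(t)V=s\pi(V)\qquad(V\in\Omega).
\end{equation}
We apply $s$ and $\pi$ to tuples componentwise.

\begin{lem}\label{window}
Let $V,E\in\Fl(M)$.\\
(a) For $a=1,2$, we have $s(E)\in X_{u_a}(s(V))$ if and only if
$V_k\in\Sigma_{I_a}(E)$.\\
(b) The map $V\mapsto V_k$ takes $\{V\mid s(E)\in X_{u_3}(s(V))\}$ onto
$\Sigma_{I_3}(E)$, and is an isomorphism over the open cell.
\end{lem}

\pf Unless both indices lie between $2k$ and $2k+m$, the spaces in the
rank condition are nested and the condition is automatic. For $a=1,2$, the
condition with indices $2k+i$, $2k+j$ reads
$$
2k+\dim(E_j\cap V_i)\ \ge\ k+\min(i,k)+|I_a\cap[j]|.
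$$
The cases $i=k$ say that $V_k\in\Sigma_{I_a}(E)$, and they imply the
others.

For $a=3$, the cases $i=k$ again say that $V_k\in\Sigma_{I_3}(E)$. Suppose
$V_k=S$ lies in the open cell. The conditions force $V_i=S\cap E_j$ when
$j$ is the $i$-th element of $I_3$, and $V_{k+i}=S+E_j$ when $j$ is the
$i$-th element of its complement. The flag so defined is in relative
position exactly $w_3$ with $E$, so it satisfies all the conditions.
Surjectivity follows by properness. $\bullet$

\begin{prop}\label{gamma}
We have $s(\bE)\in\FF_{\bu}$ if and only if $\bE\in\Gamma$. The maps $s$
and $\pi$ make $\Gamma$ a local retract of $\FF_{\bu}$.
\end{prop}

\pf The fiber $\phi^{-1}(s(\bE))\subset\Fl$ is closed and $U$-stable. So
it is nonempty exactly when it contains a flag $s(V)$. By Lemma
\ref{window}, this happens exactly when $\Sigma(\bE)\neq\emptyset$.
Since $\FF_{\bu}$ is closed and $\tau$-stable, (\ref{limit}) now gives
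$\pi(\FF_{\bu}\cap\Omega^3)=\Gamma$. $\bullet$

\subsection{Branches}\label{branch section}

\begin{lem}\label{fiber}
Suppose $\Sigma(\bE)$ contains no rational curve, and let
$\Phi=\phi^{-1}(s(\bE))$. There is a surjective morphism
$\psi:\Phi\to\Sigma(\bE)$ with $\psi(s(V))=V_k$.
\end{lem}

\pf The set $\Phi$ is stable under $U$ and $\tau$. By (\ref{limit}) and
Lemma \ref{window}, the formula $\psi_0(V)=\pi(V)_k$ defines a surjection
$\Phi\cap\Omega\to\Sigma(\bE)$.

Let $V\in\Phi$. The closure of $U\cdot V$ contains a $U$-fixed point,
which lies in $\Omega$. Hence $gV\in\Omega$ for general $g\in U$, and
$g\mapsto\psi_0(gV)$ is a rational map from the affine space $U$ to
$\Sigma(\bE)$. By hypothesis it is constant. So the open sets
$\Phi\cap g^{-1}\Omega$ cover $\Phi$, and the maps $\psi_0\circ g$ agree
on their overlaps. $\bullet$

\vspace{.6em}

We will use the following {\em transversality theorem}. If the
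codimensions of the $\Sigma_{I_a}$ add up to $kl$, then for general $\bE$
their intersection is finite, reduced, and contained in the three open
cells. Its cardinality is therefore the Littlewood-Richardson coefficient
$$
c=\int_{\Gr(k,m)}[\Sigma_{I_1}][\Sigma_{I_2}][\Sigma_{I_3}].
$$
This is due to Kleiman~\cite{Kl} in characteristic zero, and to
Belkale~\cite{B1} and Vakil~\cite{V} in general. (See also
\cite[Corollary 1.4]{HY}.)

\begin{thm}\label{branches}
Let $\bu$ be the triple attached to a Schubert problem on $\Gr(k,m)$ with
intersection number $c\ge1$. For general $\bE$, the variety $\FF_{\bu}$
has exactly $c$ branches at $s(\bE)$.
\end{thm}

\pf Since $Z$ is normal and $\phi$ is birational, $\phi$ factors through a
surjection $Z\to\FF_{\bu}^\nu$ with connected fibers. So we must count the
connected components of $\Phi$. By transversality and Lemma \ref{window},
$\Phi$ contains exactly $c$ points fixed by $U$. Each connected component
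is $U$-stable, and so contains at least one of them. It contains at most
one, because $\psi$ is locally constant and separates them. $\bullet$

\vspace{1em}
\noindent{\bf Example.} On $\Gr(3,6)$ take $I_1=I_2=I_3=\{2,4,6\}$, so that
$c=\int\sigma_{21}^3=2$. The permutations are
{\small
$$
\begin{array}{ccccc}
u_1=&1\ 2\ 3\ 7\ 8\ 9&13\ 4\ 14\ 5\ 15\ 6&10\ 11\ 12\ 16\ 17\ 18,\\
u_2=&4\ 5\ 6\ 7\ 8\ 9&16\ 1\ 17\ 2\ 18\ 3&10\ 11\ 12\ 13\ 14\ 15,\\
u_3=&1\ 2\ 3\ 4\ 5\ 6&10\ 7\ 11\ 8\ 12\ 9&13\ 14\ 15\ 16\ 17\ 18.
\end{array}
$$}
Their configuration variety has a point with two branches, so it is not
normal in any characteristic. $\bullet$

\section{A determinantal example}

\subsection{A Schubert curve}

Fix $d\ge3$, and let
$$
k=l=d^2+1,\qquad m=2k,\qquad N=6k,\qquad h=\lfloor k/2\rfloor.
$$
Let $f$ be the number of standard tableaux of the $d\times d$ square. For
$d=3$ we have $N=60$ and $f=42$. Take
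$$
I_2=\{2,4,\ldots,2k\},\qquad
I_3=\{k-d+1,\ldots,k\}\cup\{k+d+1,\ldots,2k\}.
$$
The third condition says just that $\dim(S\cap E^3_k)\ge d$. Let $I_1$ be
obtained from $I_2$ by replacing $2h,2h+2$ with $2h-1,2h+1$. We consider
two triples of permutations:
$$
\bu^0\mbox{ attached to }(I_2,I_2,I_3),\qquad
\bu^1\mbox{ attached to }(I_1,I_2,I_3).
$$
From now on $\Gamma$ refers to the second problem.

Let $\Fl(M)^3\to\BB$ forget the two spaces $E^1_{2h-1}$, $E^1_{2h+1}$. Let
$\BB^\circ\subset\BB$ be the open set where $E^1_{2i}\cap E^2_{m-2i}=0$
for all $i$. A point $b\in\BB^\circ$ decomposes $M$ into the planes
$M_i=E^1_{2i}\cap E^2_{m+2-2i}$, and
$$
\Sigma_{I_2}(E^1)\cap\Sigma_{I_2}(E^2)
=\{\ell_1\oplus\cdots\oplus\ell_k\mid\ell_i\in\PP(M_i)\}\cong(\PP^1)^k.
$$
The solutions of the first problem thus form the set
$$
Y_b=\{(\ell_i)\in(\PP^1)^k\mid\dim\big(E^3_k\cap\textstyle\bigoplus_i\ell_i\big)\ge d\}.
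$$
The fiber of $\Fl(M)^3$ over $b$ is $Q_b=\PP(M_h)\times\PP(M_{h+1})$. The
second problem requires in addition that $(\ell_h,\ell_{h+1})$ be the
given point of $Q_b$. Hence {\em $\Gamma\cap Q_b$ is the projection of
$Y_b$ to these two coordinates}.

Let $\YY$ be the variety of triples $(b,(\ell_i),W)$, where
$b\in\BB^\circ$ and $W$ is a $d$-dimensional subspace of
$E^3_k\cap\bigoplus\ell_i$. Choosing $E^3$ last, we see that $\YY$ is
smooth and irreducible, of dimension $\dim\BB+k-d^2=\dim\BB+1$.

\begin{lem}\label{curve}
Let $b$ be general.\\
(a) For general $\ell_h$, exactly $f$ points of $Y_b$ have $h$-th
coordinate $\ell_h$, and their $(h+1)$-st coordinates are distinct. The
same holds with $h$ and $h+1$ interchanged.\\
(b) $\Gamma$ is a hypersurface in $\Fl(M)^3$, and $\YY\to\Gamma$ is
birational.\\
(c) The generic fiber of $\YY\to\BB^\circ$ is a regular projective curve
whose canonical bundle has positive degree. In characteristic zero, $Y_b$
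has dimension one, and each curve in it has geometric genus at least two.
\end{lem}

\pf (a) Fixing $\ell_h$ is the Schubert problem in which only $2h$ is
replaced by $2h-1$. Its codimensions add up to $k^2$. On the remaining
$(\PP^1)^{k-1}$, the nonzero Chern roots of $S^*$ are the hyperplane
classes $y_1,\ldots,y_{k-1}$. The intersection number is the coefficient
of $y_1\cdots y_{k-1}$ in the Schur polynomial $s_{(d^d)}(y)$, which is
$f$. By transversality there are $f$ distinct solutions.

Fix a basis of each $M_i$. Let $x_i$ be the slope of $\ell_i$, and write
$E^3_k$ as the graph of a $k\times k$ matrix $A$. Regarding $x$ as a
diagonal matrix, the condition is $\dim\ker(A-x)\ge d$. The pairs
$(A,(\ell_i))$ satisfying it form an irreducible variety of dimension
$k^2+1$. No proper closed subset of it can dominate the space of pairs
$(A,x_h)$. So for general $(A,x_h)$, every solution $x$ has finite
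coordinates, $A-x$ has corank exactly $d$, and all Pl\"ucker coordinates
of its kernel and image are nonzero.

Let $x\ne x'$ be two solutions, with kernels $W,W'$. We claim that
$W\cap W'=0$. A nonzero vector in both would vanish on
$J=\{i\mid x_i\ne x_i'\}$, which forces $|J|<d$. Then the image of $A-x$
meets $\kk^J$ only in zero. For $w\in W'$ we have
$$
(A-x)w=(x'-x)w\in\kk^J,
$$
so both sides vanish. Thus $w$ lies in $W$ and vanishes on $J$. This gives
$\dim W'\le d-|J|<d$, a contradiction.

Now consider all tuples $(A,x,W,x',W')$ in which $W\subset\ker(A-x)$ and
$W'\subset\ker(A-x')$ are independent $d$-planes, and $x,x'$ agree in
positions $h$ and $h+1$. Choosing $A$ last, they form a variety of
dimension
$$
(2k-2)+2d(k-d)+(k^2-2dk)=k^2.
$$
This cannot dominate the space of pairs $(A,x_h)$, which proves (a).

(b) The variety $\Gamma$ is irreducible, and $\YY$ dominates it. Over the
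space of pairs $(b,\ell_h)$, the variety $\YY$ has degree $f$, while by
(a) the general fiber of $\Gamma$ has $f$ distinct points. Hence $\Gamma$
has dimension $\dim\BB+1$, and $\YY\to\Gamma$ has degree one.

(c) The generic fiber is regular because $\YY$ is smooth. It is the zero
scheme in $(\PP^1)^k\times\Gr(d,E^3_k)$ of a section of
$\Hom(W,\bigoplus M_i/\ell_i)$, and has the expected dimension. By
adjunction its canonical bundle is
$$
\OO(-2,\ldots,-2)\otimes(\det W)^{k}\otimes(\det W)^{-k}\otimes\OO(d,\ldots,d)
=\OO(d-2,\ldots,d-2).
$$
This has positive degree on any curve not contracted in $(\PP^1)^k$. In
characteristic zero the general fiber $\YY_b$ is smooth, and has the same
canonical bundle. It maps birationally onto $Y_b$, since generically
$W=E^3_k\cap\bigoplus\ell_i$. The last assertion follows. $\bullet$

\subsection{Line bundles and equations}

Write $\bu^1=(u_1,u_2,u_3)$. Let $D$ consist of the two chains of columns
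$u_1[j]$, $u_2[j]$ $(1\le j<N)$, and the single column $u_3[3k]$. Deleting
this last column leaves a diagram of two flags.

\begin{thm}\label{BW}
In every characteristic:\\
(a) There is a diagram $D'$, obtained by repeating columns of $D$, with
$$W_{D'}\ne H^0(\FF_{D'},\LL_{D'}).$$
(b) There is another such diagram $D''$ with $H^1(\FF_{D''},\LL_{D''})\ne0$.\\
(c) $\FF_D\ne\RR_D$, and $\FF_{\bu^1}\ne\RR_{\bu^1}$.\\
(d) Any multihomogeneous equations defining the set $\FF_D$ in $\Gr(D)$
include one of degree at least $f$.
\end{thm}

By the hook formula, $\log f\sim\frac1{12}N\log N$ as $d\to\infty$.

\vspace{.6em}

\pf The variety $\FF_D$ is the image of $\FF_{\bu^1}$ in
$X=\Fl\times\Fl\times\Gr(3k,N)$. A $U$-fixed point of $\FF_D$ lifts to a
$U$-fixed point of $\FF_{\bu^1}$, and membership in $\Gamma$ depends on
$E^3$ only through $E^3_k$. So by Proposition \ref{gamma}, the image of
$s(\bE)$ lies in $\FF_D$ exactly when $\bE\in\Gamma$.

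Let $q_1:X\to X_1$ forget the space of dimension $2k+2h+1$ in the first
flag, and let $q_2:X\to X_2$ forget also the space of dimension $2k+2h-1$.
Lemma \ref{curve} now gives:\\[.3em]
(i) a fiber $\Lambda\cong\PP^1$ of $q_1$ which meets $\FF_D$ in exactly
$f$ points;\\
(ii) a fiber $Q\cong\PP^1\times\PP^1$ of $q_2$ whose intersection with
$\FF_D$ has dimension one, and contains a reduced curve $Y'$ of bidegree
$(e_1,e_2)$ with $e_1,e_2\ge f$.\\[.3em]
Let $L=\LL_D|_X$, and let $L_i$ be ample on $X_i$. Each
$L\otimes q_i^*L_i^n$ with $n\ge0$ is the line bundle of a diagram
obtained by repeating columns of $D$. Repetition does not change the
configuration variety. Recall also that $R^1$ commutes with base change
for a proper map whose fibers have dimension at most one.

(a) Let $\II$ be the ideal sheaf of $\FF_D$ in $X$. The restriction of
$\II\otimes L$ to $\Lambda$ surjects onto $\OO(1-f')$, where
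$f'\ge f\ge3$ is the length of the scheme $\Lambda\cap\FF_D$. Hence
$R^1q_{1*}(\II\otimes L)\ne0$. By Serre's theorems, for large $n$,
$$
H^1(X,\II\otimes L\otimes q_1^*L_1^n)
=H^0(X_1,R^1q_{1*}(\II\otimes L)\otimes L_1^n)\ne0.
$$
Since $H^1(X,L\otimes q_1^*L_1^n)=0$, some section on $\FF_D$ does not
extend to $X$. It therefore does not extend to $\Gr(D')$.

(b) Near the point $q_2(Q)$, the fibers of $\FF_D\to X_2$ have dimension
at most one. So the fiber of $R^1q_{2*}(L|_{\FF_D})$ at this point
surjects onto
$$
H^1(Y',\OO(1,1))\cong H^2(Q,\OO(1-e_1,1-e_2))\ne0.
$$
As before, $H^1(\FF_D,L\otimes q_2^*L_2^n)\ne0$ for large $n$.

(c) Let $E_j$ move in a pencil $E_{j-1}\subset E_j\subset E_{j+1}$, and
let $T$ be a fixed subspace. Then $\dim(T\cap E_j)$ is either constant or
jumps up at a single point, and it determines $\dim(T+E_j)$. So a rank
inequality which holds at two points of $\Lambda$ holds on all of
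$\Lambda$. Thus $\Lambda\subset\RR_D$, although
$\Lambda\not\subset\FF_D$. The same argument applies to the corresponding
pencil in $\Fl^3$.

(d) One of the equations is nonzero on $\Lambda$, where it has $f$ zeros.
$\bullet$

\vspace{1em}
\noindent{\bf Remark.} In characteristic zero, $W_{D'}^*$ is the module
generated by a tensor product of three extremal weight vectors, the third
having weight a multiple of a minuscule weight. So (a) shows that the
geometric description of such modules in~\cite{Ku} does not extend from
two factors to three.

\subsection{Singularities and normalization}\label{normalization}

In this section $d=3$, so that $m=20$, $h=5$ and $N=60$.

\begin{thm}\label{singular}
(a) In characteristic zero, $\FF_{\bu^0}^\nu$ does not have rational
singularities.\\
(b) In characteristic $p$, $\FF_{\bu^1}$ is not $F$-pure.\\
(c) In characteristic $p$, $\FF_{\bu^1}^\nu$ is not Frobenius split. Nor
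is its open subset where $E^3$ lies in the big cell.
\end{thm}

\pf (a) We may take $\kk=\mathbb{C}$. Let $\phi':Z\to\FF_{\bu^0}^\nu$ be
the lift of $\phi$. If the target had rational singularities, then
$R^1\phi'_*\OO_Z=0$, since $Z$ has them. The exponential sequence would
give $R^1\phi'_*\mathbb{Z}=0$, so that $H^1(\Phi,\QQ)=0$ for each fiber
$\Phi$ of $\phi$.

But by Lemmas \ref{fiber} and \ref{curve}(c), some $\Phi$ maps onto a
general $Y_b$. Choose a smooth projective curve $T$ with a map to $\Phi$
whose image in $Y_b$ is a component. Let $Y'$ be the normalization of that
component. In
$$
H^1(Y_b,\QQ)\to H^1(Y',\QQ)\to H^1(T,\QQ),
$$
the first map is onto, the middle group is nonzero, and the second map is
injective. The composite factors through $H^1(\Phi,\QQ)$, a contradiction.

(b) By Proposition \ref{gamma} and Lemma \ref{retract}, it suffices to
show that $\Gamma$ is not $F$-pure. This hypersurface is $GL(M)$-stable,
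so its equation is an $SL(M)$-invariant section of a line bundle. Let
$e_{a,j}\ge0$ be its degree in the Pl\"ucker vector of $E^a_j$. By Lemma
\ref{curve}(a), we have $e_{1,9},e_{1,11}\ge42$.

On the product of the three big cells, the equation becomes a polynomial
$\gamma$ in the entries $x^a_{ij}$ $(i>j)$ of three lower unitriangular
matrices. Give $x^a_{ij}$ the degree $i-j$. Invariance under the diagonal
torus of $SL(M)$ shows that $\gamma$ is homogeneous, of degree
$$
\sum_{a,j}e_{a,j}\,\frac{j(m-j)}2\ \ge\ 42\cdot99=4158.
$$
On the other hand, the degrees of all the variables add up to
$3(m^3-m)/6=3990$. So every monomial of $\gamma^{p-1}$ is divisible by the
$p$-th power of a variable. By Fedder's criterion~\cite{F}, this says
exactly that $\Gamma$ is not $F$-pure at the origin.

(c) Let $\FF'\subset\FF_{\bu^1}\cap\Omega^3$ and $\Gamma'\subset\Gamma$ be
the open sets where the third flag lies in the big cell. The maps $s$ and
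$\pi$ preserve this condition. Put
$$
Z'=\{(V,\bE)\in\Fl(M)\times\Gamma'\mid(s(V),s(\bE))\in Z\}.
$$
By Lemma \ref{window}, $Z'$ is open in a bundle over $\Fl(M)$ whose fiber
is a product of Schubert varieties, and $V\mapsto V_k$ makes it birational
to $\YY$. We have morphisms
$$
Z'\longrightarrow\FF'^\nu\stackrel{\pi}{\longrightarrow}\Gamma'^\nu ,
$$
the first induced by $Z\to\FF_{\bu^1}^\nu$. Their composite $\eta$ is
proper, and is birational by Lemma \ref{curve}(b). Hence
$\eta_*\OO_{Z'}=\OO_{\Gamma'^\nu}$, and $\OO_{\Gamma'^\nu}$ is a direct
summand of $\pi_*\OO_{\FF'^\nu}$.

A splitting of $\FF'^\nu$ would therefore split $\Gamma'^\nu$, and so
also its generic fiber over $\BB$. That fiber is a regular projective
curve birational to the generic fiber of $\YY$, and hence isomorphic to
it. A splitting gives a nonzero section of $\omega^{1-p}$ on this curve
\cite[\S1.3]{BK}, contrary to Lemma \ref{curve}(c). $\bullet$

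\section{Typical configuration varieties}\label{typical}

\subsection{Patterns}

After multiplying by $u_r^{-1}$, we may assume $u_r=\id$. Then
$\FF_{\bu}=G\times^B X_{\bu}$, where
$$
X_{\bu}=\overline{B\cdot(E(u_1),\ldots,E(u_{r-1}))}\subset\Fl^{r-1}.
$$
Over the big cell, $\FF_{\bu}$ is the product of $X_{\bu}$ with an affine
space. So the two varieties have the same branch numbers, and one is
$F$-pure, or has a normalization with rational singularities, exactly when
the other does. Likewise, $X_{\bu}^\nu$ is split exactly when the part of
$\FF^\nu_{\bu}$ over the big cell is split.

Let $J\subset[N]$ be an interval. The {\em pattern} of $\bu$ on $J$ is the
tuple $\bu|_J$ obtained by deleting from each word the letters outside
$J$, and renumbering the rest by $1,\ldots,|J|$.

\begin{lem}\label{pattern}
Let $J_1<\cdots<J_t$ be intervals partitioning $[N]$.\\
(a) $\prod_iX_{\bu|J_i}$ is a local retract of $X_{\bu}$, by a section
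which meets the open $B$-orbit. The same holds for each factor.\\
(b) If $\FF_{\bu|J_i}\ne\RR_{\bu|J_i}$ for some $i$, then
$\FF_{\bu}\ne\RR_{\bu}$.
\end{lem}

\pf (a) Let $P'\supset B$ be the parabolic subgroup with blocks $J_i$. A
flag in the orbit $P'\cdot E(u)$ induces a flag in each subquotient
$\kk^{J_i}$. This defines a $B$-equivariant morphism
$P'\cdot E(u)\to\prod_i\Fl(\kk^{J_i})$, with the section
$$
(E^{(i)})_i\ \longmapsto\ E,\qquad
E_j=\bigoplus_iE^{(i)}_{|u[j]\cap J_i|}.
$$
The section is equivariant for the block diagonal subgroup, and both maps
preserve the coordinate base points. Let
$X^\circ=X_{\bu}\cap\prod_{a<r}P'\cdot E(u_a)$. This is open in $X_{\bu}$,
since an orbit is open in its closure. By equivariance and continuity, the
first map takes $X^\circ$ into $\prod_iX_{\bu|J_i}$, and the section takes
this product into $X^\circ$. For a single factor, put the base points in
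the other factors.

(b) Take a point of $\RR_{\bu|J_i}\setminus\FF_{\bu|J_i}$, translated so
that its last flag is standard, and take the base points in the other
blocks. Their direct sum lies in $\RR_{\bu}$, because both sides of each
rank inequality are additive over the blocks. By (a), it does not lie in
$\FF_{\bu}$. $\bullet$

\subsection{Almost all tuples}

\begin{thm}\label{almost all}
For each $r\ge3$ there is a $\delta>0$ such that, for $N$ large, all but a
fraction at most $e^{-\delta N}$ of the $r$-tuples $\bu$ of permutations
of $[N]$ have the following properties over every algebraically closed
field.\\
(a) $\FF_{\bu}$ has at least $e^{\delta N}$ branches at some point.\\
(b) $\FF_{\bu}\ne\RR_{\bu}$.\\
(c) In characteristic zero, $\FF_{\bu}^\nu$ does not have rational
singularities.\\
(d) In characteristic $p$, $\FF_{\bu}$ is not $F$-pure and
$\FF_{\bu}^\nu$ is not Frobenius split.

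In particular, each of the conjectures (I) and (II) holds for all
$r$-tuples of coordinate flags, and all $N$, if and only if $r\le2$.
\end{thm}

\pf Take the triple of the Example in Section \ref{branch section}, and
the triples $\bu^0,\bu^1$ for $d=3$. Extend each to an $r$-tuple by
repeating its first member, and multiply on the left to make its last
member the identity. The configuration variety changes only by a diagonal
embedding, and a point of $\RR\setminus\FF$ remains such a point. Call the
resulting tuples $\bv,\bv^0,\bv^1$. They have $18$, $60$ and $60$ letters,
and do not depend on the field.

Choose $\bu$ uniformly at random with $u_r=\id$. Its patterns on disjoint
intervals are independent, and on an interval of length $n$ each pattern
has probability $(n!)^{1-r}$.

Cut $[N]$ into intervals of length $18$ and a remainder. By Chernoff's
bound, except with exponentially small probability, the pattern $\bv$
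occurs on at least $t=\frac12(18!)^{1-r}\lfloor N/18\rfloor$ of them.
Branch numbers multiply in a product. So Theorem \ref{branches} and Lemmas
\ref{pattern}(a) and \ref{retract}(a) give a point with at least $2^t$
branches. This proves (a).

Now cut $[N]$ into intervals of length $60$ and a remainder. Both $\bv^0$
and $\bv^1$ occur, except with probability at most
$$
2\big(1-(60!)^{1-r}\big)^{\lfloor N/60\rfloor}.
$$
When they do, (b) follows from Theorem \ref{BW}(c) and Lemma
\ref{pattern}(b). Parts (c) and (d) follow from Theorem \ref{singular} and
Lemmas \ref{pattern}(a) and \ref{retract}. $\bullet$

\end{document}
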